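\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\ind}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\newcommand{\ph}{\varphi}
\newcommand{\cB}{\mathcal B}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cO}{\mathcal O}
\newcommand{\cR}{\mathcal R}
\newcommand{\KL}{\mathrm{KL}}
\newcommand{\pen}{\mathrm{pen}}
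\newcommand{\sgn}{\mathrm{sgn}}
\newcommand{\id}{\mathrm{id}}

\title{Minimax estimation of the jump rate and the drift in mean field\\ systems of neurons from spike trains alone}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study $N$ spiking neurons in mean field interaction. Each neuron spikes at a rate given by an increasing function $f$ of its membrane potential. It is then reset, and between its spikes it follows a drift $b$ and integrates the input from the network. Both $f$ and $b$ are unknown and no potential is observed: the data are the spike times of $n\le N$ neurons during a fixed time interval. We show that $f$, $b$ and the hidden potentials can be recovered as soon as the mean input varies in time, and that recovery is impossible when it is constant. If $\kappa$ is the amplitude of the variation and $f,b$ have H\"older regularities $\beta,\gamma\ge1$ with $\beta\le\gamma+1$, the minimax rates in integrated square loss are
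\[
n^{-\frac{2\beta}{2\beta+1}}+(n\kappa^2)^{-\frac{2\gamma+2}{2\gamma+3}}\ \text{ for } f,\qquad (n\kappa^2)^{-\frac{2\gamma}{2\gamma+3}}\ \text{ for } b,
\]
for $n\kappa^2\ge1$ and whatever the value of $N$. For fixed $\kappa$, spike times alone therefore give the rate for $f$ that was previously obtained from continuous observation of all the potentials.
\end{abstract}

\noindent\textbf{Keywords:} spiking neurons; hidden membrane potential; nonparametric estimation; minimax rates; rank correlation; mean field limit.

\noindent\textbf{MSC:} 62G05; 62M05; 62C20; 60G55.

\section{Introduction}

Mean field systems of integrate-and-fire neurons with random spiking are a standard model for large homogeneous neuronal populations, see \cite{DGLP,FL,RT,CTV}. A neuron is specified by two functions of its membrane potential. The jump rate $f$ determines how likely it is to spike, and the drift $b$ determines how the potential evolves between spikes.

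The nonparametric theory for these systems assumes that the potentials are observed continuously in time. Under this assumption, Duarte, Laxa, L\"ocherbach and Loukianova \cite{DLLL} estimate $f$ from $N$ neurons on a fixed time interval, with pointwise square error of order $N^{-2\beta/(2\beta+1)}$. But recordings of large populations consist of spike times, and potentials are available for a few cells at best. This paper asks what can be learned about $f$ and $b$ when no potential is observed at all.

At first sight the answer is very little. The spikes depend on the potential only through its image by $f$, and a nonlinear change of scale of the potential can be absorbed into $f$ and $b$. To see when this obstruction is real, consider the large population limit of a system in which neurons are reset to $0$ when they spike. All neurons then receive the same deterministic input $I(t)$, which can be read from the population activity. A neuron whose last spike occurred at time $s$ has a potential $\ph(s,t)$ given by
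\[
\partial_t\ph=b(\ph)+I(t),\qquad \ph(s,s)=0,
\]
and the spike trains reveal the hazard rate $f(\ph(s,t))$. Suppose that a second pair $(\tilde f,\tilde b)$ gives the same hazard rate, and that $f$ and $\tilde f$ are increasing. Then $\psi=\tilde f^{-1}\circ f$ maps the first potential to the second, so that
\begin{equation}\label{eq:key}
\psi'(x)\,\big(b(x)+I(t)\big)=\tilde b(\psi(x))+I(t).
\end{equation}
If $I$ is constant, any $\psi$ is possible, since \eqref{eq:key} merely defines $\tilde b$. If $I$ takes two different values, subtracting the two equations gives $\psi'=1$, and the two models coincide. The input enters the potential additively, so its variations fix the scale of the potential at every level $x$.

Our main results, Theorems \ref{theo:upper} and \ref{theo:lower}, turn this observation into minimax rates. Suppose that $n$ of the $N$ spike trains are recorded, that $I$ varies with amplitude $\kappa$, and that $f$ and $b$ have regularities $\beta$ and $\gamma$. The drift and the potentials are estimated with the effective sample size $n\kappa^2$. For fixed $\kappa$ and $\beta\le\gamma+1$, the jump rate is estimated at the rate $n^{-2\beta/(2\beta+1)}$, as if the potentials were visible. This covers the case $b\in C^\infty$ considered in \cite{DLLL}. The estimators need no knowledge of $N$, of $\kappa$ or of the initial potentials. The variation of $I$ may come from a stimulus or from the network's own dynamics.

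The estimator of $b$ rests on a simple principle. Each candidate drift $a$ predicts a potential $\hat\ph_a(s,t)$, and spikes should be most frequent where the potential is highest. Up to a penalty, we take
\[
\hat b=\arg\max_a\ \big\{\text{average rank of the predicted potential $\hat\ph_a$ at the observed spikes}\big\},
\]
where ranks are computed with respect to the time spent by the neurons at each level. We then estimate $f$ by regression on the reconstructed potentials.

There are three difficulties. First, \eqref{eq:key} involves derivatives of a function of two variables, and estimating these would lose the one-dimensional rates. We prove instead a global stability inequality (Theorem \ref{theo:stab}): a drift that orders the potentials almost correctly has a primitive close to that of $b$, with a constant of order $1/\kappa$. Second, when $\kappa$ is small, the signal that identifies $b$ may be much smaller than the estimation error for $f$. The rank criterion does not involve $f$ and is invariant under the changes of scale $\psi$, and this is what produces the sharp dependence on $\kappa$. Third, the neurons are dependent. We work on the space of spike trains, where the relative entropy of the system with respect to $N$ independent limit neurons stays bounded.

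We end with earlier work and the origin of our tools. With observed potentials, Hodara, Krell and L\"ocherbach \cite{HKL} obtain minimax rates for $f$ in long time for a fixed network, and Duarte, Loukianova and Velleret \cite{DLV} prove local asymptotic normality for a parametric $f$ in the mean field regime, with or without reset. Work on jump rates of piecewise deterministic processes, such as \cite{KS}, also observes the state. From spike times, parametric integrate-and-fire models are fitted by likelihood methods in \cite{PPS,LMEHO}. Hazard rates are estimated nonparametrically as functions of the observed variables time and age in \cite{CL,BHJ}, and Delattre and Fournier \cite{DF} estimate the connection probability of a linear Hawkes network. We know of no earlier result that identifies or estimates $f$ and $b$ nonparametrically from spike times.

Rank criteria for models with an unknown monotone link go back to Han \cite{Han} and to Cavanagh and Sherman \cite{CS}. Our bound on their variance follows the ideas of Cl\'emen\c con, Lugosi and Vayatis \cite{CLV}, and the penalty is of the type introduced in \cite{BC}. The entropy bound adapts arguments known for diffusions \cite{Lacker,JW}, and a change of measure is used for statistical purposes in \cite{DMH}. The change of variables from time to potential along the limit flow appears in \cite{DLLL}.

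\medskip\noindent\textbf{Organisation of the paper.}
Section \ref{sec:model} presents the model, the estimators, the main results and the three intermediate statements behind the upper bounds. Section \ref{sec:limit} compares the system with its mean field limit. The upper bounds are proved in Section \ref{sec:upper} and the lower bounds in Section \ref{sec:lower}. The Appendix contains the proofs deferred from Section \ref{sec:limit}.

\medskip\noindent\textbf{General notation.}
We write $\|g\|_{p,y}$ for the norm of $L^p([0,y])$ and $\|g\|_{Lip}$ for the Lipschitz constant, and we put $\|g\|_{*}=\|g\|_\infty+\|g\|_{Lip}$. Relative entropy is denoted by $\KL$. For $\gamma=k+\alpha\ge1$ with $k$ an integer and $0<\alpha\le1$, the class $H(\gamma,L)$ consists of the $g\in C^k(\R)$ such that $|g(0)|\le L$, $\|g\|_{Lip}\le L$, $\|g^{(j)}\|_\infty\le L$ for $1\le j\le k$, and $|g^{(k)}(x)-g^{(k)}(y)|\le L|x-y|^\alpha$. We fix once and for all
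\[
0<t_0<T,\qquad x^*>0,\qquad \beta,\gamma\ge1,\qquad 0<l<1<L.
\]
The positive constants $c,C$ depend only on these numbers unless otherwise stated, and may change from line to line.

\section{The model, assumptions and main results}\label{sec:model}

\subsection{The model}

Let $\pi^i$, $1\le i\le N$, be independent Poisson random measures on $\R_+\times\R_+\times\R$ with intensity $ds\,dz\,\nu(du)$. Let the initial potentials $X_0^{N,i}$ be i.i.d.\ with law $\nu_0$, independent of these measures. The potentials $X^{N,i}$ and the spike counts $Z^i$ solve
\begin{equation}\label{eq:system}
\begin{aligned}
X^{N,i}_t&=X^{N,i}_0+\int_0^t\big(b(X^{N,i}_s)+J(s)\big)ds-\int_{[0,t]}X^{N,i}_{s-}\,dZ^i_s\\
&\qquad+\frac1N\sum_{j\ne i}\int_{[0,t]\times\R_+\times\R}u\,\ind_{\{z\le f(X^{N,j}_{s-})\}}\,\pi^j(ds,dz,du),\\
Z^i_t&=\int_{[0,t]\times\R_+\times\R}\ind_{\{z\le f(X^{N,i}_{s-})\}}\,\pi^i(ds,dz,du).
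\end{aligned}
\end{equation}
Thus a spiking neuron is reset to $0$ and adds $U/N$ to the other potentials, where the weight $U$ has law $\nu$. The function $J$ is an external current, which may be identically zero. Apart from $J$ and the reset, this is the system of \cite{DLLL}. We write $\theta=(f,b,\nu_0,\nu)$ and $w=\int u\,\nu(du)$.

\begin{assumption}\label{ass:1}
The functions $f$ and $b$ are $L$-Lipschitz, $|b(0)|\le L$ and $l\le f\le L$. Moreover $J$ is measurable with $|J|\le L$, and $\int u^2\nu(du)\le L^2$.
\end{assumption}

Since $f$ is bounded, \eqref{eq:system} can be solved from one spike to the next. A neuron of the mean field limit starts from the law $\nu_0$ and satisfies
\begin{equation}\label{eq:limit}
d\bar X_t=\big(b(\bar X_t)+I(t)\big)dt-\bar X_{t-}\,d\bar Z_t,\qquad I(t)=J(t)+w\,r(t),\qquad r(t)=\E f(\bar X_t),
\end{equation}
where the counting process $\bar Z$ has intensity $f(\bar X_{t-})$. The Appendix recalls why \eqref{eq:limit} has a unique solution in law.

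For an $L$-Lipschitz function $a$ and a c\`adl\`ag function $\Gamma$, let $\ph_{a,\Gamma}(s,\cdot)$ be the solution of $y_t=\int_s^ta(y_u)du+\Gamma_t-\Gamma_s$ on $[s,T]$. Gronwall's lemma gives
\begin{equation}\label{eq:gron}
\|\ph_{a,\Gamma}-\ph_{a,\tilde\Gamma}\|_\infty\le2e^{LT}\|\Gamma-\tilde\Gamma\|_\infty .
\end{equation}
We put
\[
\Lambda_t=\int_0^tI(s)ds,\qquad \ph_a=\ph_{a,\Lambda},\qquad \ph=\ph_b .
\]
Let $\Lambda^N_t$ be $\int_0^tJ$ plus $1/N$ times the sum of the weights of all spikes emitted up to time $t$. If the last spike of neuron $i$ in $[0,t]$ occurred at time $s$, then
\begin{equation}\label{eq:repr}
X^{N,i}_t=\ph_{b,\Lambda^N}(s,t).
\end{equation}
Likewise, a limit neuron whose last spike occurred at time $s$ has potential $\ph(s,t)$. We write $\bar x=\max\ph$.

\begin{assumption}\label{ass:2}\
\begin{enumerate}
\item $b(0)+I(t)\ge l$ on $[0,T]$, and $\ph(0,t)\ge x^*+l$ on $[t_0,T]$.
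\item $f(y)-f(x)\ge l(y-x)$ for $0\le x\le y\le\bar x$.
\item The amplitude $\kappa_\theta=\sup_{[t_0,T]}I-\inf_{[t_0,T]}I$ is positive, and $\|I\|_{Lip}\le L\kappa_\theta$ on $[0,T]$.
\end{enumerate}
\end{assumption}

The first item says that neurons leave the reset value and that the interval $[0,x^*]$, on which we estimate, is visited during $[t_0,T]$. Note that $\kappa_\theta\le4L^2$. For the sharpest bounds we also ask that the limit potential increase between spikes.

\begin{assumption}\label{ass:3}
$b(\ph(s,t))+I(t)\ge l$ for all $0\le s\le t\le T$.
\end{assumption}

\begin{remark}
The velocity $v=\partial_t\ph(s,\cdot)$ satisfies $|v'-I'|\le L|v|$, and $v(s)\ge l$ by Assumption \ref{ass:2}. Hence $v\ge le^{-LT}-e^{LT}\int_0^T(I')^-$. So Assumption \ref{ass:3} holds automatically, with a smaller $l$, if $I$ is nondecreasing or if $\kappa_\theta$ is small.
\end{remark}

Given $J$ and $w$, let $\Theta_0(\kappa)$ be the set of $\theta$ that satisfy Assumptions \ref{ass:1} and \ref{ass:2} with $f\in H(\beta,L)$, $b\in H(\gamma,L)$ and $\kappa_\theta\ge\kappa$. Let $\Theta(\kappa)$ be the subset on which Assumption \ref{ass:3} also holds.

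\subsection{Observation scheme, definition of the estimators and main results}

We observe $(Z^i_t)_{t\le T}$ for $1\le i\le n$, where $4\le n\le N$, and we know $J$ and $w$. The potentials, the weights, the other neurons and the number $N$ are unknown. When $J=0$, the value of $|w|$ only fixes the unit in which potentials are measured.

Choose four disjoint groups $G_1,\dots,G_4$ of $m=\lfloor n/4\rfloor$ recorded neurons. The first group estimates the input, and hence the potentials predicted by a candidate drift $a$:
\[
\hat\Lambda_t=\int_0^tJ(s)ds+\frac wm\sum_{i\in G_1}Z^i_t,\qquad \hat\ph_a=\ph_{a,\hat\Lambda}.
\]
For the other groups we use only the first two spike times $\tau_i<\tau_i'$ of each neuron, set to $\infty$ if they do not occur before $T$. On $\cD=\{(s,t):t_0\le t\le T,\ 0\le s\le t\}$ define the spike measure and the occupation measure of neuron $i$ by
\[
\cN_i(g)=g(\tau_i,\tau_i')\ind_{\{(\tau_i,\tau_i')\in\cD\}},\qquad
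\cO_i(g)=\int_{t_0}^Tg(\tau_i,t)\ind_{\{\tau_i<t\le\tau_i'\}}dt .
\]
The rank criterion of a measurable function $g:\cD\to\R$ is
\begin{equation}\label{eq:rank}
\hat\cM(g)=\frac1{m^2}\sum_{i\in G_2}\sum_{j\in G_3}\iint\sgn\big(g(z)-g(z')\big)\,\cN_i(dz)\,\cO_j(dz').
\end{equation}

Put $x_1=3L^2Te^{LT}$, so that $|\ph_a|\le x_1$ for all $a\in H(\gamma,L)$. Write $B_a(x)=\int_0^xa$. A bounded subset of the H\"older space of order $\alpha$ on a compact interval can be covered by $\exp(C\eps^{-1/\alpha})$ balls of radius $\eps$ in the uniform norm \cite[Theorem 2.7.1]{VW}. We can therefore choose the following finite sets.
\begin{itemize}
\item For $j\ge0$, a set $\cB_j\subset H(\gamma,L)$ with $\log|\cB_j|\le C2^j$, such that each $b\in H(\gamma,L)$ satisfies $\|B_a-B_b\|_{\infty,x_1}\le2^{-j(\gamma+1)}$ for some $a\in\cB_j$.
\item A set $\cF\subset\{g\in H(\beta,L):0\le g\le L\}$ with $\log|\cF|\le Cn^{1/(2\beta+1)}$, such that each function of this class is within $n^{-\beta/(2\beta+1)}$ of an element of $\cF$, uniformly on $[0,x_1]$.
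\end{itemize}
Let $\cB=\bigcup_{2^j\le n}\cB_j$ and $\pen(a)=\min\{\log|\cB_j|+j+1:a\in\cB_j\}$, so that $\sum_ae^{-\pen(a)}\le1$. With $K$ the constant of Lemma \ref{lem:conc} below, we define
\begin{equation}\label{eq:bhat}
\hat b\in\arg\max_{a\in\cB}\Big\{\hat\cM(\hat\ph_a)-\frac{K\,\pen(a)}m\Big\},\qquad \hat\ph=\hat\ph_{\hat b}.
\end{equation}
If the last spike of a recorded neuron $i$ in $[0,t]$ occurred at time $s$, its reconstructed potential is $\hat X^i_t=\hat\ph(s,t)$. Finally, with $\rho=l/3$ and $W=\{z\in\cD:\hat\ph(z)\le x^*+\rho\}$,
\begin{equation}\label{eq:fhat}
\hat f\in\arg\min_{g\in\cF}\ \frac1m\sum_{i\in G_4}\Big(\cO_i\big(\ind_W\,g(\hat\ph)^2\big)-2\,\cN_i\big(\ind_W\,g(\hat\ph)\big)\Big).
\end{equation}

We write $\P^N_\theta$ and $\E^N_\theta$ for probability and expectation in the system \eqref{eq:system}, and we put
\[
h_{n,\kappa}=\big(1\vee n\kappa^2\big)^{-\frac1{2\gamma+3}} .
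\]

\begin{theorem}\label{theo:upper}
There is a constant $C$ such that the following holds for all $\kappa>0$ and $N\ge n\ge4$.
\begin{enumerate}[a)]
\item For all $\theta\in\Theta(\kappa)$,
\[
\E^N_\theta\|\hat f-f\|_{2,x^*}^2\le C\Big(n^{-\frac{2\beta}{2\beta+1}}+h_{n,\kappa}^{2\gamma+2}\Big),\qquad
\E^N_\theta\|\hat b-b\|_{2,x^*}^2\le C\,h_{n,\kappa}^{2\gamma}.
\]
\item For all $\theta\in\Theta(\kappa)$,
\[
\E^N_\theta\Big[\max_{i\le n}\ \max_{[s,s')}\int_s^{s'}\big(\hat X^i_t-X^{N,i}_t\big)^2\ind_{\{X^{N,i}_t\le x^*\}}dt\Big]\le C\,h_{n,\kappa}^{2\gamma+2},
\]
where $s$ runs over the spike times of neuron $i$ and $s'$ is its next spike time, or $T$.
\item For all $\theta\in\Theta_0(\kappa)$,
\[
\E^N_\theta\|\hat f-f\|_{2,x^*}^2\le C\Big(n^{-\frac{2\beta}{2\beta+1}}+\kappa^{-2}n^{-\frac{2\gamma}{2\gamma+1}}\Big).
\]
\end{enumerate}
\end{theorem}

The rates in item a) cannot be improved. We prove this for networks without external current.

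\begin{theorem}\label{theo:lower}
Let $J=0$, $w\ne0$ and $\beta\le\gamma+1$. There is $\kappa_0>0$ such that, if $l$ is small enough and $L$ large enough, then for some $c>0$ and all $0<\kappa\le\kappa_0$ and $N\ge n\ge4$,
\[
\inf_{\tilde f}\sup_{\theta\in\Theta(\kappa)}\E^N_\theta\|\tilde f-f\|_{2,x^*}^2\ge c\Big(n^{-\frac{2\beta}{2\beta+1}}+h_{n,\kappa}^{2\gamma+2}\Big),\qquad
\inf_{\tilde b}\sup_{\theta\in\Theta(\kappa)}\E^N_\theta\|\tilde b-b\|_{2,x^*}^2\ge c\,h_{n,\kappa}^{2\gamma}.
\]
The infima run over all estimators based on the $n$ recorded spike trains. The constants may depend on $w$.
\end{theorem}

When the input is constant, estimation fails at every parameter value, and not only in the minimax sense.

\begin{theorem}\label{theo:equil}
Let $\theta$ satisfy Assumption \ref{ass:1} and suppose that $I\equiv\bar I$ on $[0,T]$. Let $\psi$ be a smooth diffeomorphism of $\R$ such that $\psi(0)=0$ and $\psi-\id$ has compact support. Define $\theta^\psi=(f^\psi,b^\psi,\nu_0\circ\psi^{-1},\nu)$ by
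\[
f^\psi=f\circ\psi^{-1},\qquad b^\psi=\big(\psi'\,(b+\bar I)-\bar I\big)\circ\psi^{-1}.
\]
There is $c>0$, depending on $\theta$ and $\psi$, such that $\P^N_\theta(A)+\P^N_{\theta^\psi}(A^c)\ge c$ for all $N$ and all events $A$ determined by the $N$ spike trains on $[0,T]$. In particular, if $f^\psi\ne f$ on $[0,x^*]$, no estimator of $f$ on $[0,x^*]$ is consistent at both $\theta$ and $\theta^\psi$, and the same holds for $b$.
\end{theorem}

\begin{remark}
In the setting of Theorem \ref{theo:lower}, the minimax risks tend to zero if and only if $n\kappa^2\to\infty$. The rate $n^{-2\beta/(2\beta+1)}$ for $f$ is attained if and only if $\kappa^2$ is at least of order
\[
n^{-\frac{\gamma+1-\beta}{(\gamma+1)(2\beta+1)}} .
\]
For fixed $\kappa$ and $\gamma\ge\beta$, item c) of Theorem \ref{theo:upper} gives this rate without Assumption \ref{ass:3}.
\end{remark}

\begin{remark}
The reset is what makes the problem identifiable. In the model of \cite{DLLL}, which has no reset and a common initial value $x_0$, the limit potential solves $\dot x=b(x)+wf(x)$, and the limit spike trains are Poisson processes with intensity $f(x_t)$. For any smooth diffeomorphism $\psi$ that fixes $x_0$ and equals the identity outside a compact set, the pair $\big(f\circ\psi^{-1},(\psi'(b+wf)-wf)\circ\psi^{-1}\big)$ has limit potential $\psi(x_t)$ and gives the same intensity. With reset, each level $x$ is crossed at many different times, and so under different inputs.
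\end{remark}

\begin{remark}
The upper bounds hold for all $\beta,\gamma\ge1$, but we do not claim that they are optimal for $\beta>\gamma+1$. As in \cite{DLLL}, the regularities are assumed known. The estimators are defined by a search over finite but very large sets, and we do not address their efficient computation.
\end{remark}

\subsection{Study of the estimation error}

Let $\theta\in\Theta_0(\kappa)$. For a limit neuron, the density $q$ of the first spike time satisfies $le^{-LT}\le q\le L$ on $[0,T]$. Hence, for such a neuron,
\begin{equation}\label{eq:mu}
\E\,\cO_i=\mu,\qquad \E\,\cN_i=f(\ph)\,\mu,\qquad\text{where}\quad \mu(ds,dt)=q(s)\,e^{-\int_s^tf(\ph(s,u))du}\,ds\,dt .
\end{equation}
The density of $\mu$ on $\cD$ lies between $c$ and $C$. For a measurable $g:\cD\to\R$, put
\[
d_g(z,z')=\sgn\big(\ph(z)-\ph(z')\big)-\sgn\big(g(z)-g(z')\big).
\]
This function is antisymmetric, and it has the sign of $\ph(z)-\ph(z')$ whenever both are nonzero. As $f$ is increasing, the expectation of $\hat\cM(\ph)-\hat\cM(g)$ for independent limit neurons is
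\begin{equation}\label{eq:excess}
\cE(g):=\iint f(\ph(z))\,d_g(z,z')\,\mu(dz)\mu(dz')=\frac12\iint\big|f(\ph(z))-f(\ph(z'))\big|\,|d_g(z,z')|\,\mu(dz)\mu(dz').
\end{equation}
So $\cE(g)$ measures how far $g$ is from ordering the potentials correctly. Our first result says that $\hat b$ nearly minimises it.

\begin{proposition}\label{prop:oracle}
For $\theta\in\Theta_0(\kappa)$,
\[
\E^N_\theta\,\cE(\hat\ph)\le C\min_{a\in\cB}\Big(\E^N_\theta\,\cE(\hat\ph_a)+\frac{\pen(a)}n\Big).
\]
\end{proposition}

The second result bounds the right hand side. We write $\eta=\|\hat\Lambda-\Lambda\|_\infty$.

\begin{proposition}\label{prop:approx}
Let $a\in H(\gamma,L)$.
\begin{enumerate}[(i)]
\item If $\theta\in\Theta_0(\kappa)$, then $\cE(\hat\ph_a)\le C\big(\|a-b\|_{\infty,x_1}^2+\eta^2\big)$.
\item If $\theta\in\Theta(\kappa)$ and $\eps=\|B_a-B_b\|_{\infty,x_1}\le c$, then $\cE(\hat\ph_a)\le C\big(\kappa_\theta^2\eps^2+\eta^2\big)$.
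\end{enumerate}
\end{proposition}

The third result is the quantitative form of the argument given after \eqref{eq:key}. For $t\ge t_0$, the map $s\mapsto\ph(s,t)$ is a bijection from $[0,t]$ onto $[0,\ph(0,t)]$, see Lemma \ref{lem:geom}. We can therefore define $\Phi_a$ by
\[
\Phi_a(\ph(s,t),t)=\ph_a(s,t).
\]
Thus $\Phi_a(x,t)$ is the potential that the drift $a$ attributes at time $t$ to a neuron whose true potential is $x$. Let $\cR=[0,x^*+2\rho]\times[t_0,T]$.

\begin{theorem}\label{theo:stab}
For $\theta\in\Theta_0(\kappa)$ and every $a\in H(\gamma,L)$,
\[
\iint_{\cR}\big(\Phi_a(x,t)-x\big)^2dx\,dt+\|B_a-B_b\|^2_{2,x^*+2\rho}\le\frac C{\kappa_\theta^2}\big(\cE(\hat\ph_a)+\eta^2\big).
\]
\end{theorem}

The factor $\kappa_\theta^{-2}$ in this theorem cancels the factor $\kappa_\theta^2$ in Proposition \ref{prop:approx}(ii). This is why the amplitude enters the rates only through $n\kappa^2$.

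\section{Convergence to the mean field limit in relative entropy}\label{sec:limit}

We regard $\P^N_\theta$ as the law of the initial potentials, the spike times and the weights on $[0,T]$. Let $\bar\P_\theta$ be the law of the same data for one limit neuron, with independent weights of law $\nu$ attached to its spikes. Given an initial value and a spike train, the \emph{potential computed with drift $a$ and input $\Gamma$} is the solution of $dx=a(x)dt+d\Gamma$ that is reset to $0$ at each spike.

\begin{theorem}\label{theo:entropy}
Under Assumption \ref{ass:1},
\[
\KL\big(\P^N_\theta\,|\,\bar\P_\theta^{\otimes N}\big)+\KL\big(\bar\P_\theta^{\otimes N}\,|\,\P^N_\theta\big)\le C,\qquad
\E^N_\theta\|\Lambda^N-\Lambda\|_\infty^2\le\frac CN,\qquad \E^N_\theta\,\eta^2\le\frac Cn .
\]
\end{theorem}

The proof is in the Appendix. The two entropy bounds transfer, respectively, upper and lower bounds from independent neurons to the network.

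\begin{corollary}\label{cor:transfer}
Let $\theta$ and $\tilde\theta$ satisfy Assumption \ref{ass:1}.
\begin{enumerate}[(i)]
\item If $Y\ge0$ and $\bar\P_\theta^{\otimes N}(Y>y)\le5e^{-y}$ for all $y\ge0$, then $\E^N_\theta Y\le C$.
\item Suppose that the laws of the limit spike train under $\theta$ and $\tilde\theta$ have relative entropy at most $K'/n$. Then $\P^N_\theta(A)+\P^N_{\tilde\theta}(A^c)\ge c(K')>0$ for all events $A$ determined by the first $n$ spike trains.
\end{enumerate}
\end{corollary}

\begin{proof}
For (i), we have $\int e^{Y/2}d\bar\P_\theta^{\otimes N}\le6$, and we apply the entropy inequality
\begin{equation}\label{eq:DV}
\E_PY\le\KL(P|Q)+\log\E_Qe^Y
\end{equation}
to $Y/2$. For (ii), the Bretagnolle--Huber inequality $P(A)+Q(A^c)\ge\frac12e^{-\KL(P|Q)}$ (see \cite[Chapter 2]{Tsy}) shows that one of $\bar\P_\theta^{\otimes N}(A)$ and $\bar\P_{\tilde\theta}^{\otimes N}(A^c)$ is at least $e^{-K'}/4$. We conclude with the inequality $Q(A)\log(1/P(A))\le\KL(Q|P)+\log2$ and the second entropy bound.
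\end{proof}

For the lower bounds we also need to know how the limit depends on the parameter. The following lemma is proved in the Appendix as well.

\begin{lemma}\label{lem:perturb}
Let $\theta$ and $\tilde\theta$ satisfy Assumption \ref{ass:1} with the same $\nu_0,\nu,J$, and let $r,\tilde r$ be their limit activities. Under $\bar\P_\theta$, let $\tilde X$ be the potential computed with drift $\tilde b$ and with the input $\Lambda$ of $\theta$, and put $D_t=f(\bar X_t)-\tilde f(\tilde X_t)$. Then
\[
|r(t)-\tilde r(t)|\le\E|D_t|+C\int_0^t\E|D_s|\,ds,\qquad \KL(\bar\P_\theta|\bar\P_{\tilde\theta})\le C\,\E\int_0^TD_t^2\,dt .
\]
\end{lemma}

\section{Proof of the upper bounds}\label{sec:upper}

Throughout this section, $\theta\in\Theta_0(\kappa)$. We begin with three deterministic lemmas.

\begin{lemma}\label{lem:geom}
The map $(s,t)\mapsto(\ph(s,t),t)$ is bi-Lipschitz from $\cD$ onto $\{(x,t):t_0\le t\le T,\ 0\le x\le\ph(0,t)\}$, and the image of $\mu$ has a density between $c$ and $C$. For $a\in H(\gamma,L)$, the function $\Phi_a$ is bounded by $x_1$ and $C$-Lipschitz, $\Phi_a(0,t)=0$, and almost everywhere
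\begin{equation}\label{eq:transport}
\cL\Phi_a=a(\Phi_a)+I(t),\qquad\text{where}\quad \cL=\partial_t+\big(b(x)+I(t)\big)\partial_x .
\end{equation}
If $a(0)+I\ge l/2$ on $[0,T]$, then $\Phi_a(\cdot,t)$ is increasing.
\end{lemma}

\begin{proof}
Let $s<s'\le t$. On $[s',T]$, the functions $\ph_a(s,\cdot)$ and $\ph_a(s',\cdot)$ solve the same equation and start from $\ph_a(s,s')$ and $0$. So $\ph_a(s,t)-\ph_a(s',t)$ equals $\ph_a(s,s')$ times a factor in $[e^{-LT},e^{LT}]$. Since $|\partial_t\ph_a|\le C$, it follows that $\ph_a$ is $C$-Lipschitz. If $a(0)+I\ge l/2$, comparison with $y'=l/2-L|y|$ gives $\ph_a(s,s')\ge c(s'-s)$, and hence $\ph_a(s,t)-\ph_a(s',t)\ge c(s'-s)$. This applies to $a=b$, and all claims except \eqref{eq:transport} follow. Equation \eqref{eq:transport} is obtained by differentiating $\Phi_a(\ph(s,t),t)=\ph_a(s,t)$ in $t$ at the points where $\Phi_a$ is differentiable.
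\end{proof}

In particular $0\le\ph\le\bar x\le x_1$, and
\begin{equation}\label{eq:margin}
\mu\big(|\ph-x|\le\eps\big)\le C\eps\qquad\text{for all }x\in\R,\ \eps>0.
\end{equation}

\begin{lemma}\label{lem:interp}
For $a\in H(\gamma,L)$, $p\in\{2,\infty\}$, $y\in[x^*,x_1]$ and $0<h\le1$,
\[
\|a-b\|_{p,y}\le C\big(h^{-1}\|B_a-B_b\|_{p,y}+h^\gamma\big).
\]
\end{lemma}

\begin{proof}
Divide $[0,y]$ into intervals of length comparable to $h$. On each of them, Taylor's formula gives a polynomial $P$ of bounded degree with $|B_a-B_b-P|\le Ch^{\gamma+1}$ and $|a-b-P'|\le Ch^\gamma$. On such an interval, $\|P'\|_p\le Ch^{-1}\|P\|_p$.
\end{proof}

The next lemma shows that a perturbation of the drift acts on the potential only through its primitive.

\begin{lemma}\label{lem:traj}
Let $\theta\in\Theta(\kappa)$ and $s\in[0,T]$. Let $u\in C^1([0,\bar x])$ with $u(0)=0$, and let $k$ be Lipschitz on $[0,T]$. Suppose that $e$ is absolutely continuous on $[s,T]$, that $e(s)=0$, and that
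\[
\big|e'(t)-u'(\ph(s,t))\,k(t)\big|\le L|e(t)|\quad\text{a.e.}
\]
Then $\|e\|_\infty\le C\|k\|_*\|u\|_{\infty,\bar x}$, and for all $y\le\bar x$,
\[
\int_s^Te(t)^2\ind_{\{\ph(s,t)\le y\}}dt\le C\|k\|_*^2\,\|u\|_{2,y}^2 .
\]
\end{lemma}

\begin{proof}
Write $x_t=\ph(s,t)$. The velocity $v=b(x_t)+I(t)$ is at least $l$, and $\|v\|_*\le C$. Integration by parts gives
\[
\int_s^tu'(x_{t'})k(t')\,dt'=\frac{k(t)}{v(t)}\,u(x_t)-\int_s^t\Big(\frac kv\Big)'(t')\,u(x_{t'})\,dt' .
\]
Moreover $\int_s^t|u(x_{t'})|dt'\le l^{-1}\int_0^{x_t}|u|$. By Gronwall's lemma,
\[
|e(t)|\le C\|k\|_*\Big(|u(x_t)|+\int_0^{x_t}|u|\Big).
\]
The first claim follows at once, and the second by the change of variables $x=x_t$.
\end{proof}

\subsection{Proof of Proposition \ref{prop:oracle}}

Put $\hat\cE(g)=\hat\cM(\ph)-\hat\cM(g)$. We use two classical inequalities, see \cite{BLM}. Let $\bar\xi$ be the average of $m$ i.i.d.\ variables $\xi_i$ that are bounded by $C$, and let $y\ge0$. If the $\xi_i$ are real and $\E\xi_1^2\le v$, Bernstein's inequality gives $|\bar\xi-\E\xi_1|\le C(\sqrt{vy/m}+y/m)$ with probability at least $1-2e^{-y}$. If they take values in a Hilbert space, the bounded differences inequality gives $\|\bar\xi-\E\xi_1\|^2\le C(1+y)/m$ with probability at least $1-e^{-y}$.

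\begin{lemma}\label{lem:conc}
There is a constant $K$ such that for every deterministic measurable $g:\cD\to\R$ and every $y\ge0$,
\[
\bar\P_\theta^{\otimes N}\Big(|\hat\cE(g)-\cE(g)|>\tfrac12\cE(g)+K\frac{1+y}m\Big)\le5e^{-y}.
\]
\end{lemma}

\begin{proof}
Let $m_g(z)=\int|d_g(z,z')|\mu(dz')$. We split this integral according to whether $|\ph(z)-\ph(z')|\le\eps$ or not. By \eqref{eq:margin},
\[
m_g(z)\le C\eps+\eps^{-1}\int|\ph(z)-\ph(z')|\,|d_g(z,z')|\,\mu(dz').
\]
Optimising in $\eps$, integrating the square in $z$, and using \eqref{eq:excess} and item 2 of Assumption \ref{ass:2}, we obtain
\begin{equation}\label{eq:var}
\int m_g^2\,d\mu\le C\,\cE(g).
\end{equation}

Put $\chi(z)=\frac1m\sum_{j\in G_3}\int d_g(z,z')\cO_j(dz')$. This is an average of i.i.d.\ elements of $L^2(\mu)$, all bounded by $2T$, and $|\E\chi|\le m_g$. So, with probability at least $1-e^{-y}$,
\[
\int\chi^2d\mu\le C\Big(\cE(g)+\frac{1+y}m\Big).
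\]
Conditionally on $G_3$, the variable $\hat\cE(g)=\frac1m\sum_{i\in G_2}\cN_i(\chi)$ is an average of bounded i.i.d.\ variables. By \eqref{eq:mu}, their mean is $\int\chi f(\ph)d\mu$ and their second moment is at most $L\int\chi^2d\mu$. The conditional mean is itself an average of bounded i.i.d.\ variables:
\[
\int\chi f(\ph)\,d\mu=\frac1m\sum_{j\in G_3}\cO_j(\tilde\chi),\qquad \tilde\chi(z')=\int f(\ph(z))\,d_g(z,z')\,\mu(dz).
\]
These have mean $\cE(g)$. Since $|\tilde\chi|\le Lm_g$, their second moment is at most $T\int\tilde\chi^2d\mu\le C\cE(g)$ by \eqref{eq:var}. Two applications of Bernstein's inequality now give, with probability at least $1-5e^{-y}$,
\[
|\hat\cE(g)-\cE(g)|\le C\sqrt{\cE(g)\,y/m}+C(1+y)/m .
\]
We conclude by the inequality between the arithmetic and geometric means.
\end{proof}

Let $Y\ge0$ be the smallest number such that
\begin{equation}\label{eq:unif}
|\hat\cE(\hat\ph_a)-\cE(\hat\ph_a)|\le\tfrac12\cE(\hat\ph_a)+K\,\frac{1+\pen(a)+Y}m\qquad\text{for all }a\in\cB .
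\end{equation}
Under $\bar\P_\theta^{\otimes N}$, the functions $\hat\ph_a$ depend only on $G_1$ and are independent of $G_2$ and $G_3$. We apply Lemma \ref{lem:conc} conditionally on $G_1$, with $\pen(a)+y$ in place of $y$. A union bound gives $\bar\P_\theta^{\otimes N}(Y>y)\le5e^{-y}$, and so $\E^N_\theta Y\le C$ by Corollary \ref{cor:transfer}(i).

By \eqref{eq:bhat}, $\hat\cE(\hat\ph)+K\pen(\hat b)/m\le\hat\cE(\hat\ph_a)+K\pen(a)/m$ for every $a\in\cB$. Together with \eqref{eq:unif}, this yields
\[
\tfrac12\cE(\hat\ph)\le\tfrac32\cE(\hat\ph_a)+2K\,\frac{1+\pen(a)+Y}m .
\]
We take expectations and use $\pen(a)\ge1$. \qed

\subsection{Proof of Proposition \ref{prop:approx}}

Suppose that $\psi\in C^1([0,\bar x])$ satisfies $\psi'\ge1/2$, and that $|g-\psi(\ph)|\le\delta$ on $\cD$. Then $d_g(z,z')=0$ unless $|\ph(z)-\ph(z')|\le4\delta$. By \eqref{eq:excess} and \eqref{eq:margin},
\begin{equation}\label{eq:order}
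\cE(g)\le C\delta^2 .
\end{equation}
Gronwall's lemma and \eqref{eq:gron} give $\|\hat\ph_a-\ph\|_\infty\le C(\|a-b\|_{\infty,x_1}+\eta)$. Item (i) follows by taking $\psi=\id$.

For item (ii) we choose the change of scale that would be exact for a constant input. Let $\bar I=\max_{[0,T]}I$. Every $x\in[0,\bar x]$ is a value of $\ph$, so Assumption \ref{ass:3} gives $b+\bar I\ge l$ on $[0,\bar x]$. Let $\psi$ be the solution on $[0,\bar x]$ of
\begin{equation}\label{eq:gauge}
\psi'\,(b+\bar I)=a\circ\psi+\bar I,\qquad\psi(0)=0 .
\end{equation}
Then $u=\psi-\id$ satisfies
\[
u'(x)=\frac{(a-b)(x)}{b(x)+\bar I}+\frac{a(x+u(x))-a(x)}{b(x)+\bar I}.
\]
Integrating the first term by parts, we get $|u(x)|\le C\eps+C\int_0^x|u|$, and hence $\|u\|_{\infty,\bar x}\le C\eps$. Lemma \ref{lem:interp} with $h=\eps^{1/(\gamma+1)}$ gives $\|a-b\|_{\infty,x_1}\le C\eps^{\gamma/(\gamma+1)}$. So $|u'|\le1/2$ if $\eps\le c$.

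Fix $s$ and let $e(t)=\psi(\ph(s,t))-\ph_a(s,t)$. By \eqref{eq:gauge},
\begin{equation}\label{eq:egauge}
e'=a(\psi(\ph))-a(\ph_a)+u'(\ph)\,(I-\bar I).
\end{equation}
Lemma \ref{lem:traj} applies with $k=I-\bar I$, and $\|k\|_*\le C\kappa_\theta$ by item 3 of Assumption \ref{ass:2}. Thus $|e|\le C\kappa_\theta\eps$. By \eqref{eq:gron}, $|\hat\ph_a-\psi(\ph)|\le C(\kappa_\theta\eps+\eta)$, and we conclude with \eqref{eq:order}. \qed

\subsection{Proof of Theorem \ref{theo:stab}}

Write $\Phi=\Phi_a$, $g=\hat\ph_a$ and $\delta=2e^{LT}\eta$, so that $|g-\ph_a|\le\delta$. We identify points of $\cD$ with their images $(x,t)$ under the map of Lemma \ref{lem:geom}. The image of $\cD$ contains $[0,x^*+3\rho]\times[t_0,T]$. Let $C_0$ be a bound for the Lipschitz constant of $\Phi$.

\medskip\noindent\textbf{Step 1. $\Phi$ is close to a function of $x$ alone.}
Let $x\le x^*+2\rho$ and $t,t'\in[t_0,T]$, and put $\Delta=\Phi(x,t)-\Phi(x,t')$. If
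\[
x<x'<x+\min\big(\rho,(\Delta-2\delta)_+/C_0\big),
\]
then $\Phi(x',t')+\delta<\Phi(x,t)-\delta$. So $g$ ranks the points $(x,t)$ and $(x',t')$ in the wrong order, and $|d_g|=2$ for this pair. We restrict the integral \eqref{eq:excess} to such pairs and integrate $x'-x$ with respect to $x'$. Since $|\Delta|\le2x_1$, we obtain
\[
\cE(g)\ge c\iiint(\Delta-2\delta)_+^2\,dx\,dt\,dt' .
\]
As $\Delta$ is antisymmetric in $(t,t')$, it follows that $\iiint\Delta^2\le C(\cE(g)+\delta^2)$. Let $\psi(x)$ be the average of $\Phi(x,\cdot)$ over $[t_0,T]$, and put $e=\Phi-\psi$. Then $\psi$ is Lipschitz, $\psi(0)=0$, $e(0,\cdot)=0$, and by Jensen's inequality
\begin{equation}\label{eq:e}
\|e\|_{L^2(\cR)}^2\le C\big(\cE(g)+\eta^2\big).
\end{equation}

\noindent\textbf{Step 2. Test functions.}
Let $E$ be Lipschitz on $\cR$ with $E(0,\cdot)=0$, and let $k$ be Lipschitz on $[t_0,T]$ with $k(t_0)=k(T)=0$. Integration by parts in $t$ and in $y$ gives
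\begin{align*}
T_kE(x)&:=\int_0^x\!\!\int_{t_0}^Tk(t)\,\cL E(y,t)\,dt\,dy\\
&\phantom{:}=\int_{t_0}^Tk(t)\big(b(x)+I(t)\big)E(x,t)\,dt-\int_0^x\!\!\int_{t_0}^T\big(k'(t)+k(t)b'(y)\big)E(y,t)\,dt\,dy .
\end{align*}
No derivative of $E$ remains, and therefore
\begin{equation}\label{eq:T}
\|T_kE\|_{2,x^*+2\rho}\le C\|k\|_*\|E\|_{L^2(\cR)} .
\end{equation}

Let $t_+$ and $t_-$ be points of $[t_0,T]$ where $I$ attains its maximum and its minimum on this interval. Since $\|I\|_{Lip}\le L\kappa_\theta$, we have $T-t_0\ge1/L$. Choose subintervals of $[t_0,T]$ of length $1/(4L)$ that contain $t_\pm$, and let $k_\pm$ be the symmetric triangular probability densities on them. On these intervals $|I-I(t_\pm)|\le\kappa_\theta/4$, so $\int(k_+-k_-)I\ge\kappa_\theta/2$. The function $k=(k_+-k_-)/\int(k_+-k_-)I$ therefore satisfies
\begin{equation}\label{eq:k}
\int k=0,\qquad\int kI=1,\qquad\|k\|_*\le C/\kappa_\theta .
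\end{equation}

\noindent\textbf{Step 3. $\psi$ is close to the identity.}
By \eqref{eq:transport},
\[
\cL e=\big[a(\psi)-b\psi'\big](x)+\big(1-\psi'(x)\big)I(t)+\big[a(\Phi)-a(\psi)\big].
\]
We multiply by $k$ and integrate. The first term does not depend on $t$ and disappears by \eqref{eq:k}, which leaves
\[
x-\psi(x)=T_ke(x)-\int_0^x\!\!\int_{t_0}^Tk(t)\big[a(\Phi)-a(\psi)\big]dt\,dy .
\]
The last bracket is bounded by $L|e|$. By \eqref{eq:T} and \eqref{eq:k}, $\|\psi-\id\|_{2,x^*+2\rho}\le C\|e\|_{L^2(\cR)}/\kappa_\theta$. Since $\kappa_\theta\le C$, the function $E(x,t)=\Phi(x,t)-x$ satisfies
\begin{equation}\label{eq:E}
\|E\|_{L^2(\cR)}\le C\|e\|_{L^2(\cR)}/\kappa_\theta .
\end{equation}

\noindent\textbf{Step 4. The drift.}
By \eqref{eq:transport} again, $\cL E=(a-b)(x)+[a(\Phi)-a(x)]$, and the bracket is bounded by $L|E|$. We multiply by $k_+$ and integrate as in Step 3. This gives $\|B_a-B_b\|_{2,x^*+2\rho}\le C\|E\|_{L^2(\cR)}$. Together with \eqref{eq:e} and \eqref{eq:E}, the theorem follows. \qed

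\subsection{Proof of Theorem \ref{theo:upper}}

Define $R\ge0$ by
\[
R^2=\iint_{\cR}\big(\Phi_{\hat b}(x,t)-x\big)^2dx\,dt+\|B_{\hat b}-B_b\|_{2,x^*+2\rho}^2+\eta^2 .
\]

\noindent\textbf{Step 1. Bounds on $R$.}
Theorem \ref{theo:stab}, Proposition \ref{prop:oracle} and the bound $\E^N_\theta\eta^2\le C/n$ give
\begin{equation}\label{eq:R}
\E^N_\theta R^2\le\frac C{\kappa_\theta^2}\min_{a\in\cB}\Big(\E^N_\theta\,\cE(\hat\ph_a)+\frac{\pen(a)}n\Big).
\end{equation}
Let $\theta\in\Theta(\kappa)$ and $h=h_{n,\kappa}$. We claim that
\begin{equation}\label{eq:R1}
\E^N_\theta R^2\le Ch^{2\gamma+2}.
\end{equation}
Since $R^2\le C+\eta^2$, we may assume that $h$ is smaller than a suitable constant. Then $n\kappa^2=h^{-(2\gamma+3)}$, and $1/h\le n$ because $\kappa\le C$. Choose $j$ with $2^j\le1/h<2^{j+1}$, and $a\in\cB_j$ with $\|B_a-B_b\|_{\infty,x_1}\le(2h)^{\gamma+1}$. Then $\pen(a)\le C/h$. By Proposition \ref{prop:approx}(ii), the right hand side of \eqref{eq:R} is at most
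\[
C\Big(h^{2\gamma+2}+\frac1{n\kappa_\theta^2h}\Big)\le Ch^{2\gamma+2},
\]
which proves \eqref{eq:R1}. Lemma \ref{lem:interp} with $p=2$ now gives $\E^N_\theta\|\hat b-b\|_{2,x^*}^2\le Ch^{2\gamma}$.

If only $\theta\in\Theta_0(\kappa)$, choose $j$ with $2^j\le n^{1/(2\gamma+1)}<2^{j+1}$. Lemma \ref{lem:interp} with $p=\infty$ provides $a\in\cB_j$ with $\|a-b\|_{\infty,x_1}\le C2^{-j\gamma}$. By Proposition \ref{prop:approx}(i) and \eqref{eq:R},
\begin{equation}\label{eq:R2}
\E^N_\theta R^2\le C\kappa^{-2}n^{-\frac{2\gamma}{2\gamma+1}} .
\end{equation}

\noindent\textbf{Step 2. The jump rate.}
In view of \eqref{eq:R1} and \eqref{eq:R2}, items a) and c) will follow once we show that, for $\theta\in\Theta_0(\kappa)$,
\begin{equation}\label{eq:fgoal}
\E^N_\theta\|\hat f-f\|_{2,x^*}^2\le C\Big(n^{-\frac{2\beta}{2\beta+1}}+\E^N_\theta R^2\Big).
\end{equation}
Put $F_g=\ind_Wg(\hat\ph)$ and $F=\ind_Wf(\ph)$, and let $\|\cdot\|_\mu$ be the norm of $L^2(\mu)$. The estimator $\hat f$ minimises
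\[
S(g)=\frac1m\sum_{i\in G_4}\big(\cO_i(F_g^2-F^2)-2\cN_i(F_g-F)\big).
\]
Under $\bar\P_\theta^{\otimes N}$ and conditionally on $G_1,G_2,G_3$, the summands are bounded and i.i.d. By \eqref{eq:mu}, their mean is $\|F_g-F\|_\mu^2$ and their second moment is at most $C\|F_g-F\|_\mu^2$. As in the proof of Proposition \ref{prop:oracle}, Bernstein's inequality, a union bound and Corollary \ref{cor:transfer}(i) give a variable $Y'$ with $\E^N_\theta Y'\le C$ such that
\[
\big|S(g)-\|F_g-F\|_\mu^2\big|\le\tfrac12\|F_g-F\|_\mu^2+C\,\frac{\log|\cF|+Y'}m\qquad\text{for all }g\in\cF .
\]
Let $g_0\in\cF$ satisfy $\|g_0-f\|_{\infty,x_1}\le n^{-\beta/(2\beta+1)}$. Since $S(\hat f)\le S(g_0)$,
\begin{equation}\label{eq:ls}
\E^N_\theta\|F_{\hat f}-F\|_\mu^2\le3\,\E^N_\theta\|F_{g_0}-F\|_\mu^2+Cn^{-\frac{2\beta}{2\beta+1}} .
\end{equation}
It remains to check that
\begin{equation}\label{eq:two}
\|F_{g_0}-F\|_\mu\le C\big(n^{-\frac\beta{2\beta+1}}+R\big),\qquad \|\hat f-f\|_{2,x^*}\le C\big(\|F_{\hat f}-F\|_\mu+R\big).
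\end{equation}
The left hand sides are bounded, so we may assume that $R$ is smaller than a suitable constant. The functions $\Phi_{\hat b}(x,t)-x$ and $\hat b-b$ are $C$-Lipschitz, and so the smallness of $R$ implies
\[
\sup_{\cR}|\Phi_{\hat b}(x,t)-x|\le\rho/4,\qquad\|\hat\ph-\ph_{\hat b}\|_\infty\le\rho/4,\qquad|\hat b(0)-b(0)|\le l/2 .
\]
By the last bound and Lemma \ref{lem:geom}, $\Phi_{\hat b}(\cdot,t)$ is increasing. Hence, within $\cD$,
\[
\{\ph\le x^*\}\subset W\subset\{\ph\le x^*+2\rho\}.
\]
The second inclusion gives $\|\ind_W(\hat\ph-\ph)\|_\mu\le CR$. So $\|F_g-F\|_\mu$ and $\|\ind_W(g-f)(\ph)\|_\mu$ differ by at most $CR$, for every $g\in\cF$. The first inclusion and Lemma \ref{lem:geom} give $\|g-f\|_{2,x^*}\le C\|\ind_W(g-f)(\ph)\|_\mu$. This proves \eqref{eq:two}, and \eqref{eq:fgoal} follows from \eqref{eq:ls}.

\medskip\noindent\textbf{Step 3. The potentials.}
Let $\theta\in\Theta(\kappa)$ and $\eta^N=\|\Lambda^N-\Lambda\|_\infty$. Fix a recorded neuron $i$ and one of its intervals $[s,s')$, and put $e(t)=\ph_{\hat b}(s,t)-\ph(s,t)$. By \eqref{eq:gron} and \eqref{eq:repr},
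\[
|\hat X^i_t-X^{N,i}_t|\le|e(t)|+C(\eta+\eta^N)\qquad\text{on }[s,s').
\]
If $2e^{LT}\eta^N>\rho$, then $|e|\le2x_1\le C\eta^N$. Otherwise $X^{N,i}_t\le x^*$ implies $\ph(s,t)\le x^*+\rho$. Since $|e'-(\hat b-b)(\ph)|\le L|e|$, Lemma \ref{lem:traj} with $u=B_{\hat b}-B_b$ and $k=1$ gives
\[
\int_s^Te(t)^2\ind_{\{\ph(s,t)\le x^*+\rho\}}dt\le CR^2 .
\]
In both cases the integral in item b) is at most $C(R^2+(\eta^N)^2)$, a bound that depends neither on $i$ nor on $s$. We conclude by \eqref{eq:R1}, Theorem \ref{theo:entropy} and the inequality $1/n\le Ch_{n,\kappa}^{2\gamma+2}$. \qed

\section{Proof of the lower bounds}\label{sec:lower}

\subsection{Proof of Theorem \ref{theo:equil}}

The parameter $\theta^\psi$ satisfies Assumption \ref{ass:1}, with a larger $L$ if necessary. Let $\bar X$ solve \eqref{eq:limit} for $\theta$. Between spikes, $\psi(\bar X)$ has derivative $\psi'(\bar X)(b(\bar X)+\bar I)=b^\psi(\psi(\bar X))+\bar I$. It is reset to $\psi(0)=0$, and the spikes have intensity $f(\bar X)=f^\psi(\psi(\bar X))$. So $\psi(\bar X)$ solves \eqref{eq:limit} for $\theta^\psi$, with the same activity $r$ and the same spike train. We apply Corollary \ref{cor:transfer}(ii) with $n=N$ and $K'=0$. \qed

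\subsection{Proof of Theorem \ref{theo:lower}}

We take $\nu=\delta_w$. Until the end of Step 3, constants depend only on $T,t_0,x^*,\beta,\gamma$ and $w$.

\medskip\noindent\textbf{Step 1. A network with a prescribed activity.}
Put
\[
V=\frac{x^*+2}{t_0},\qquad x_2=VT+1,\qquad x_0=x_2+1,\qquad r_0=\frac1{4T},\qquad \bar I=wr_0 .
\]
For a small $\varkappa\ge0$ we construct a system with initial law $\delta_{x_0}$, constant drift $b_*=V-\bar I$ and activity $r_*(t)=r_0+\varkappa t$. Its input will be $I_*=wr_*$, and its potential after a spike at time $s$ will be $\ph_*(s,t)=\int_s^t(V+w\varkappa u)du\in[0,x_2]$. We set $f_*(x)=1+x$ on $[0,x_2]$. The density of the next spike time after $s$ is then
\[
p(s,t)=\big(1+\ph_*(s,t)\big)\exp\Big(-\int_s^t\big(1+\ph_*(s,u)\big)du\Big).
\]
Define
\begin{equation}\label{eq:renewal}
q(t)=r_*(t)-\int_0^tr_*(s)\,p(s,t)\,ds .
\end{equation}
This is a smooth function of $(t,\varkappa)$, and it equals $r_0e^{-t-Vt^2/2}$ for $\varkappa=0$. We can therefore fix $\varkappa_0>0$ such that $c\le q\le1/(2T)$ on $[0,T]$ for all $\varkappa\le\varkappa_0$, and such that
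\begin{equation}\label{eq:k0}
3|w|T\varkappa_0\le\min(V/2,1/T).
\end{equation}
Along the trajectory issued from $x_0$, we define
\[
f_*\big(x_0+\ph_*(0,t)\big)=\frac{q(t)}{1-\int_0^tq},\qquad0\le t\le T .
\]
Using smooth cutoffs, we extend $f_*$ to $\R$ so that $c\le f_*\le C$ and each derivative is bounded, uniformly in $\varkappa\le\varkappa_0$.

A neuron started from $x_0$ and driven by $I_*$ has a first spike time with density $q$. Decomposing according to the last spike before $t$, we see that its mean rate solves $r(t)=q(t)+\int_0^tr(s)p(s,t)ds$. This Volterra equation has a unique bounded solution, which is $r_*$ by \eqref{eq:renewal}. So $r_*$ is indeed the limit activity of $\theta_*=(f_*,b_*,\delta_{x_0},\delta_w)$. We put $\kappa_0=|w|(T-t_0)\varkappa_0/2$ and fix $\kappa\le\kappa_0$.

\medskip\noindent\textbf{Step 2. Two families of alternatives.}
Fix a nonzero $\chi\in C^\infty_c((0,1))$. For an integer $M\ge1$, put $h=x^*/M$. For $\omega\in\{0,1\}^M$ let
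\[
\chi_\omega(x)=\sum_{k=0}^{M-1}\omega_k\,\chi(x/h-k),
\]
and call $[kh,(k+1)h]$ the $k$-th cell. With a small constant $c_0$ to be chosen, we define $\theta_\omega=(f_\omega,b_\omega,\delta_{x_0},\delta_w)$ in two ways.

\emph{Family 1.} Take $\varkappa=\varkappa_0\kappa/\kappa_0$ and $M=\lceil(n\kappa^2)^{1/(2\gamma+3)}\rceil$. Put
\[
\zeta_\omega=\id+c_0h^{\gamma+1}\chi_\omega,\qquad f_\omega=f_*\circ\zeta_\omega=f_*+c_0h^{\gamma+1}\chi_\omega,\qquad b_\omega=\frac V{\zeta_\omega'}-\bar I .
\]

\emph{Family 2.} Take $\varkappa=\varkappa_0$ and $M=\lceil n^{1/(2\beta+1)}\rceil$. Put
\[
\zeta_\omega=\id,\qquad f_\omega=f_*+c_0h^\beta\chi_\omega,\qquad b_\omega=b_* .
\]

For $c_0$ small, $|\zeta_\omega'-1|\le1/2$, the map $\zeta_\omega$ sends each cell onto itself, and $f_\omega'\ge1/2$ on $[0,x_2]$. Moreover $c\le f_\omega\le C$, $b_\omega\in H(\gamma,C)$ and, because $\beta\le\gamma+1$, $f_\omega\in H(\beta,C)$. These bounds are uniform in $M$, $\omega$, $\varkappa$ and small $c_0$.

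\medskip\noindent\textbf{Step 3. The alternatives belong to $\Theta(\kappa)$.}
Let $X$ be the potential computed along a given spike train with drift $b_\omega$ and some input $\int\tilde I$. Then $Y=\zeta_\omega(X)$ starts from $x_0$, is reset to $0$ at the spikes, and between them satisfies
\begin{equation}\label{eq:Y}
Y'=V+\zeta_\omega'(X)\,(\tilde I-\bar I).
\end{equation}
We first take $\tilde I=I_*$ and apply Lemma \ref{lem:perturb} to the pair $(\theta_*,\theta_\omega)$. In Family 1, $f_\omega(X)=f_*(Y)$, and by \eqref{eq:Y} the process $Y$ differs from the potential of $\theta_*$ by at most $Cc_0\varkappa$. In Family 2 the two potentials coincide and $|f_\omega-f_*|\le Cc_0\le C'c_0\varkappa$. So $|D_t|\le Cc_0\varkappa$ in both families. We now fix $c_0$ so small that the lemma gives
\[
\|r_\omega-r_*\|_\infty\le\varkappa(T-t_0)/4 .
\]
The input $I_\omega=wr_\omega$ of $\theta_\omega$ then satisfies
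\begin{equation}\label{eq:amp}
\kappa_{\theta_\omega}\ge|w|(T-t_0)\varkappa/2\ge\kappa,\qquad\|I_\omega-\bar I\|_\infty\le2|w|T\varkappa .
\end{equation}
By the same lemma and Pinsker's inequality, $\bar\P_{\theta_\omega}$ and $\bar\P_{\theta_*}$ are within $C\varkappa$ of each other in total variation.

Next take $\tilde I=I_\omega$ in \eqref{eq:Y}. By \eqref{eq:amp} and \eqref{eq:k0}, $|Y'-V|\le3|w|T\varkappa\le\min(V/2,1/T)$. So the potential of $\theta_\omega$ increases between spikes with velocity at least $V/3$. Its flow $\ph$ satisfies $\ph\le x_2$, and $\ph(0,t)\ge x^*+1$ for $t\ge t_0$.

It remains to show that
\begin{equation}\label{eq:lip}
\|I_\omega\|_{Lip}\le C\varkappa .
\end{equation}
In Family 2, Dynkin's formula for $r_\omega(t)=\E f_\omega(\bar X_t)$ gives $|r_\omega'|\le C$, which suffices because $\varkappa=\varkappa_0$. In Family 1, Dynkin's formula and \eqref{eq:Y} give
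\[
r_\omega'(t)=\int G(Y_t)\,d\bar\P_{\theta_\omega}+O(\varkappa),\qquad G(y)=Vf_*'(y)+f_*(y)\big(f_*(0)-f_*(y)\big).
\]
For $\omega=0$ we have $\theta_\omega=\theta_*$, and the left hand side equals $\varkappa$. The function $G$ is bounded and Lipschitz. Along any given spike train, the processes $Y$ associated with $\omega$ and with $0$ differ by $O(\varkappa)$, and the laws of the spike train differ by $O(\varkappa)$ in total variation. Hence $|r_\omega'|\le C\varkappa$, which proves \eqref{eq:lip}.

By \eqref{eq:amp} and \eqref{eq:lip}, $\|I_\omega\|_{Lip}\le C\kappa_{\theta_\omega}$. Thus all the $\theta_\omega$ belong to $\Theta(\kappa)$ when $l$ is small enough and $L$ large enough.

\medskip\noindent\textbf{Step 4. Neighbouring alternatives are hard to distinguish.}
Let $\omega$ and $\tilde\omega$ differ only in the coordinate $k$. We apply Lemma \ref{lem:perturb} to $(\theta_\omega,\theta_{\tilde\omega})$, and write $\ph$ and $\ph_a$ for the flows associated with the input of $\theta_\omega$. Before the first spike, both potentials stay above $x_0$, where the coefficients agree. So $D_t=0$ during that period.

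In Family 1, put $\psi=\zeta_{\tilde\omega}^{-1}\circ\zeta_\omega$ and $a=b_{\tilde\omega}$. Then $f_\omega=f_{\tilde\omega}\circ\psi$, and $\psi$ solves \eqref{eq:gauge} with $b=b_\omega$ and the present value of $\bar I$. The function $u=\psi-\id$ vanishes outside the $k$-th cell and is bounded by $Ch^{\gamma+1}$. Between a spike at time $s$ and the next one, $|D_t|\le L|e(t)|$, where $e(t)=\psi(\ph(s,t))-\ph_a(s,t)$ satisfies \eqref{eq:egauge} with $I=I_\omega$. Since $\|I_\omega-\bar I\|_*\le C\varkappa$, Lemma \ref{lem:traj} gives
\[
\int_s^Te(t)^2dt\le C\varkappa^2h^{2\gamma+3}\le C/n .
\]
In Family 2, $D_t=(f_\omega-f_{\tilde\omega})(\ph(s,t))$ between a spike at time $s$ and the next one. As the velocity is bounded below, the integral of $D_t^2$ over this interval is at most $Ch^{2\beta+1}\le C/n$.

The expected number of spikes is at most $LT$. So in both families $\KL(\bar\P_{\theta_\omega}|\bar\P_{\theta_{\tilde\omega}})\le C/n$. By Corollary \ref{cor:transfer}(ii),
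\begin{equation}\label{eq:test}
\P^N_{\theta_\omega}(A)+\P^N_{\theta_{\tilde\omega}}(A^c)\ge c
\end{equation}
for all $N\ge n$ and all events $A$ determined by the recorded spike trains.

\medskip\noindent\textbf{Step 5. Conclusion.}
We use Assouad's argument, see \cite[Chapter 2]{Tsy}. The restriction of $f_\omega$ to the $k$-th cell depends only on $\omega_k$. Let $d^2$ be the squared $L^2$ distance between its two possible values, which is the same for all cells. Given an estimator $\tilde f$, let $\hat\omega_k$ be the index of the value closer to $\tilde f$ on that cell. Then
\[
\|\tilde f-f_\omega\|_{2,x^*}^2\ge\frac{d^2}4\sum_k\ind_{\{\hat\omega_k\ne\omega_k\}} .
\]
Averaging over $\omega$ and using \eqref{eq:test}, we find that the maximal risk is at least $cMd^2$. The same argument applies to the drift.

In Family 1, $h$ is comparable to $h_{n,\kappa}$, and $d^2\ge ch^{2\gamma+3}$ for the jump rate while $d^2\ge ch^{2\gamma+1}$ for the drift. This gives the lower bounds $ch_{n,\kappa}^{2\gamma+2}$ and $ch_{n,\kappa}^{2\gamma}$. In Family 2, $d^2\ge ch^{2\beta+1}$ for the jump rate, which gives $cn^{-2\beta/(2\beta+1)}$. The larger of the two bounds for $f$ is at least half their sum. \qed

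\section{Appendix}

Let $P$ and $\tilde P$ be two laws of finitely many marked point processes, with the same law for the initial data and the same mark distribution $\nu$. Suppose that their intensities $\lambda^i$ and $\tilde\lambda^i$ are predictable functionals with values in $[l,L]$. Denote by $P_t,\tilde P_t$ the restrictions to $[0,t]$. Jacod's likelihood formula \cite{Jacod} and the inequality $x\log(x/y)-x+y\le(x-y)^2/y$ give
\begin{equation}\label{eq:KL}
\KL(P_t|\tilde P_t)=\sum_i\E_P\int_0^t\Big(\lambda^i_s\log\frac{\lambda^i_s}{\tilde\lambda^i_s}-\lambda^i_s+\tilde\lambda^i_s\Big)ds\le\frac1l\sum_i\E_P\int_0^t(\lambda^i_s-\tilde\lambda^i_s)^2ds .
\end{equation}
Constructing both processes by thinning the same Poisson measures, and bounding the probability that they separate before $t$, we also have
\begin{equation}\label{eq:TV}
\sup_A|P_t(A)-\tilde P_t(A)|\le\sum_i\E_P\int_0^t|\lambda^i_s-\tilde\lambda^i_s|\,ds .
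\end{equation}

\subsection{Well-posedness of the limit and proof of Lemma \ref{lem:perturb}}

For a single neuron, \eqref{eq:TV} implies
\begin{equation}\label{eq:rates}
|\E_P\lambda_t-\E_{\tilde P}\tilde\lambda_t|\le\E_P|\lambda_t-\tilde\lambda_t|+L\int_0^t\E_P|\lambda_s-\tilde\lambda_s|\,ds .
\end{equation}
Consider two neurons with the same coefficients, driven by $J+wr$ and $J+w\tilde r$, where $r,\tilde r$ are measurable functions with values in $[0,L]$. Along any spike train, Gronwall's lemma gives $|\lambda_t-\tilde\lambda_t|\le C\int_0^t|r-\tilde r|$. By \eqref{eq:rates}, their mean rates at time $t$ differ by at most $C\int_0^t|r-\tilde r|$. Picard iteration then shows that \eqref{eq:limit} has a unique solution.

In the setting of Lemma \ref{lem:perturb}, the same estimate gives
\[
|\lambda_t-\tilde\lambda_t|\le|D_t|+C\int_0^t|r-\tilde r| .
\]
We insert this into \eqref{eq:rates} and apply Gronwall's lemma to obtain the bound on $|r-\tilde r|$. That bound implies $(\int_0^T|r-\tilde r|)^2\le C\,\E\int_0^TD_t^2dt$, and the entropy bound follows from \eqref{eq:KL}. \qed

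\subsection{Proof of Theorem \ref{theo:entropy}}

On the space of initial potentials, spike times and weights, let $X^i$ and $\bar X^i$ be the potentials of neuron $i$ computed with drift $b$ and with the inputs $\Lambda^N$ and $\Lambda$ respectively. The intensity of $Z^i$ is $f(X^i_{t-})$ under $\P^N_\theta$ and $f(\bar X^i_{t-})$ under $\bar\P_\theta^{\otimes N}$. Put $\eta^N_t=\sup_{s\le t}|\Lambda^N_s-\Lambda_s|$, which is square integrable under both laws. As in \eqref{eq:gron},
\begin{equation}\label{eq:XX}
|X^i_t-\bar X^i_t|\le C\eta^N_t .
\end{equation}
Let $H_t$ be the relative entropy of $\P^N_\theta$ with respect to $\bar\P_\theta^{\otimes N}$ on $[0,t]$. By \eqref{eq:KL},
\begin{equation}\label{eq:H}
H_t\le CN\int_0^t\E^N_\theta(\eta^N_s)^2ds .
\end{equation}

Let $(G,\Gamma)$ be either $(\{1,\dots,N\},\Lambda^N)$ or $(G_1,\hat\Lambda)$. Under $\P^N_\theta$,
\begin{equation}\label{eq:dec}
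\Gamma_t-\Lambda_t=M_t+\frac w{|G|}\sum_{i\in G}\int_0^t\big(f(X^i_s)-f(\bar X^i_s)\big)ds+w\int_0^t\xi_s\,ds,
\end{equation}
where $\xi_s=|G|^{-1}\sum_{i\in G}f(\bar X^i_s)-r(s)$, and $M$ is a martingale with $\E^N_\theta\sup_tM_t^2\le C/|G|$ by Doob's inequality. Under $\bar\P_\theta^{\otimes N}$, the variable $\xi_s$ is a centred average of i.i.d.\ variables with values in $[0,L]$. Hoeffding's inequality gives $\int\exp(|G|\xi_s^2/L^2)\,d\bar\P_\theta^{\otimes N}\le3$. By \eqref{eq:DV},
\[
|G|\,\E^N_\theta\xi_s^2\le C(1+H_s).
\]
Combining this with \eqref{eq:XX}, \eqref{eq:H} and \eqref{eq:dec}, we obtain
\[
|G|\,\E^N_\theta\sup_{s\le t}|\Gamma_s-\Lambda_s|^2\le C+CN\int_0^t\E^N_\theta(\eta^N_s)^2ds .
\]
For $\Gamma=\Lambda^N$, Gronwall's lemma yields $\E^N_\theta(\eta^N_T)^2\le C/N$, and then $H_T\le C$ by \eqref{eq:H}. For $\Gamma=\hat\Lambda$, the same inequality now yields $\E^N_\theta\eta^2\le C/n$.

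Finally, under $\bar\P_\theta^{\otimes N}$ the decomposition \eqref{eq:dec} of $\Lambda^N-\Lambda$ holds without its middle term, and $\xi_s$ has variance at most $L^2/N$. So $(\eta^N_T)^2$ has expectation at most $C/N$ under this law too. By \eqref{eq:KL} and \eqref{eq:XX}, $\KL(\bar\P_\theta^{\otimes N}|\P^N_\theta)\le C$. \qed

\end{document}
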